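\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\dm}{\,d\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Best matching at all orders]{Fast diffusion equations: best matching at all orders and optimal tail conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Solutions of the fast diffusion equation are matched, in relative entropy, with profiles whose pressure is a truncated polynomial. This gives a hierarchy of optimal rates which reaches the continuous spectrum whenever Barenblatt solutions have a finite second moment. Below that threshold, each rate is equivalent to an explicit condition on the tail of the initial datum. At the threshold, the same condition leaves a logarithmic loss, which is sharp and is removed by the corresponding moment condition. We also prove the asymptotic expansion conjectured by Denzler, Koch and McCann.
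\end{abstract}
\keywords{Fast diffusion equation; Barenblatt solutions; relative entropy; best matching; Hardy-Poincar\'e inequalities; heavy tails; asymptotic expansion; sharp rates}
\subjclass[2020]{35B40; 35K55; 35C20}
\maketitle

\section{Introduction and main results}\label{Sec:Intro}

We study the large time behaviour of nonnegative solutions of
\begin{equation}\label{FDE}
\frac{\partial v}{\partial\tau}+\nabla\cdot\left(v\,\nabla v^{m-1}\right)=0\,,\quad v(0,\cdot)=v_0\,,
\end{equation}
on $\R^d$, $d\ge1$, for $\frac d{d+2}<m<1$. J.~Dolbeault and G.~Toscani observed in \cite{DT} that the relative entropy decays faster if $v$ is compared, at each time, with the Barenblatt profile which has the same second moment. Their exponent $\gamma(m)$ is given by the continuous spectrum of the linearized operator when $m$ is close to $\frac d{d+2}$. For larger $m$ it is limited by an eigenvalue, and it never exceeds $4$ if $d\ge2$.

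Our first purpose is to remove all these eigenvalues, although most of them come from no symmetry of the equation. We do so by matching with profiles whose pressure is a polynomial of higher degree. Our second purpose is to find out for which initial data a given rate holds. Known proofs of improved rates require $v$ to be bounded by a Barenblatt solution, which turns out to be much more than is needed.

\medskip Let
\[
a:=\frac1{1-m}\,,\quad p:=2\,a-d>2\,,\quad n:=1+\frac p2\,,\quad\rho:=\jx^2:=1+|x|^2\,,\quad B:=\rho^{-a}\,.
\]
Throughout the paper, $v_0\ge0$ is integrable and has a finite second moment. After a scaling and a translation, it has the same mass as $B$ and its center of mass is at the origin. Its tail is measured by
\[
T(r):=\int_{|y|>r}v_0\,dy\,.
\]
We use the self-similar variables
\[
R=R(\tau):=\left(1+\tfrac{2\,p}a\,\tau\right)^{a/p}=e^{2at}\,,\quad u(t,x):=R^d\,v(\tau,R\,x)\,,
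\]
and the \emph{relative entropy}
\[
\cF[u|V]:=\frac1{m-1}\int_{\R^d}\left[u^m-V^m-m\,V^{m-1}(u-V)\right]dx\,.
\]
Let $N_\star\ge2$ be the largest integer smaller than $n$. For $2\le N\le N_\star$, let $\cP_N$ be the space of polynomials of degree at most $N$. It is convenient to start the hierarchy with $\cP_1:=\mathrm{span}\{1,x_1,\dots,x_d,|x|^2\}$. The \emph{best matching entropy of order $N$} is
\[
\cE_N:=\inf_{Q\in\cP_N}\cF[u|B_Q]\,,\quad B_Q:=(\rho+Q^\flat)^{-a}\,,\quad Q^\flat:=\max\left\{-\tfrac\rho2,\min\left\{Q,\tfrac\rho2\right\}\right\}.
\]
The truncation keeps the pressure positive and the entropy finite. For $N=1$, $2$ it plays no role at large times (Lemma~\ref{Lem:Identification}). Up to a factor with a positive limit, $\cE_1$ is then the functional of \cite{DT}, and $\cE_2$ is the entropy relative to the ellipsoidal Barenblatt profile with the same covariance matrix as $u$.

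Set $\lambda(k):=k\,(2\,n-k)$ for $0\le k\le n$ and $\lambda(k):=n^2$ for $k\ge n$. For $N\ge2$, let
\[
\Lambda_N:=\begin{cases}\lambda(N+1)&\text{if $N$ is odd},\\ \min\{\lambda(N+1)+d-1,\ \lambda(N+2)\}&\text{if $N$ is even}.\end{cases}
\]
Let $\Lambda_1:=\min\{4\,a,\Lambda_2\}$ if $d\ge2$ and $\Lambda_1:=\Lambda_2$ if $d=1$. The exponents $\gamma_N:=(1-m)\,\Lambda_N$ are nondecreasing in $N$. The first one is the exponent $\gamma(m)$ of \cite{DT}, and the last one is
\[
\gamma_\star:=\gamma_{N_\star}=(1-m)\,n^2=\frac{\big((d-2)\,m-(d-4)\big)^2}{4\,(1-m)}\,.
\]
Finally, for $\theta>0$, let
\[
q(\theta):=\frac{p\,\theta}{p-2+\theta}\in(0,p)\,.
\]

\begin{theorem}\label{Thm:Main}
Let $d\ge1$, $\frac d{d+2}<m<1$, $1\le N\le N_\star$, $0<\theta\le\gamma_N$ and $q=q(\theta)$.
\begin{enumerate}
\item[(i)] If $\theta<\gamma_\star$, then $\cE_N=O(R^{-\theta})$ as $\tau\to\infty$ if and only if
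\begin{equation}\label{Tail}
T(r)=O(r^{-q})\quad\text{as }r\to\infty\,.
\end{equation}
\item[(ii)] If $\theta=\gamma_\star$, then \eqref{Tail} is necessary for $\cE_N=O(R^{-\theta})$, and it implies $\cE_N=O(R^{-\theta}\log R)$. We have $\cE_N=O(R^{-\theta})$ if, in addition,
\begin{equation}\label{Lorentz}
\int_1^\infty\big(r^q\,T(r)\big)^{\theta/q}\,\frac{dr}r<\infty\,.
\end{equation}
\end{enumerate}
\end{theorem}

In terms of moments, no case has to be set apart.

\begin{corollary}\label{Cor:Moments}
Let $s\ge2$ and $1\le N\le N_\star$. The estimate $\cE_N=O(R^{-\gamma_N})$ holds for every $v_0$ with a finite moment of order $s$ if and only if $s\ge q(\gamma_N)$.
\end{corollary}

For $d\ge2$, the exponent $\gamma_\star$ was obtained in \cite{DT} only for $m\le\frac{d+4}{d+6}$. It is now reached in the whole range, and it tends to infinity as $m\to1$. If $d\ge2$ and $m\ge\frac{d+1}{d+2}$, the hierarchy begins with
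\[
\gamma_1=4\,,\quad\gamma_2=6-2\,(d+2)\,(1-m)\,,\quad\gamma_3=8-4\,(d+2)\,(1-m)\,.
\]

The case $N=1$ also corrects \cite[Theorem~1]{DT}. That result is stated for all data with a finite second moment, but its proof uses the boundedness of $u/B$, which requires $T(r)=O(r^{-p})$. Since $q(2)=2$, the statement holds in full generality exactly when $\gamma_1\le2$. For instance, if $d=3$, $m=4/5$ and $v_0$ is a multiple of $(1+|y|^2)^{-3}$, the best exponent is $15/4$, while $\gamma_1=4$.

Neither the exponents nor the logarithm in Theorem~\ref{Thm:Main} can be improved.

\begin{theorem}\label{Thm:Sharp}
Let $1\le N\le N_\star$.
\begin{enumerate}
\item[(i)] For any $\theta>\gamma_N$, there is a smooth $v_0$, equal to $B$ outside a compact set, such that $R^\theta\,\cE_N\to\infty$.
\item[(ii)] If $\gamma_\star>2$ and $v_0$ is a multiple of $\langle y\rangle^{-d-q(\gamma_\star)}$, then
\[
\liminf_{\tau\to\infty}\frac{R^{\gamma_\star}}{\log R}\,\cE_N>0\,.
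\]
\end{enumerate}
\end{theorem}

When the tail is no heavier than that of $B$, the method gives a pointwise expansion up to the continuous spectrum. The polynomial eigenfunctions of degree $k<n$ of the linearized operator have the eigenvalues
\begin{equation}\label{Eigenvalues}
\lambda(k)+\ell\,(\ell+d-2)\,,\quad0\le\ell\le k\,,\quad k-\ell\text{ even}\quad(\ell\le1\text{ if }d=1)\,.
\end{equation}
Let $\Sigma$ be the set of nonempty finite sums, with repetitions allowed, of such eigenvalues with $2\le k<n$. We write $|g|_j:=\sum_{i\le j}\jx^i\,|\nabla^ig|$, which is a function of~$x$.

\begin{theorem}\label{Thm:Expansion}
Assume that $T(r)=O(r^{-p})$. For $\omega\in\Sigma\cap(0,n^2)$ there are polynomials $Q_\omega(t,x)$, and functions $g_\omega(t,x)$ which are polynomial in $t$, with the following property. For any $\nu\in(2,n)$ and $j\ge0$, with $\Lambda=\lambda(\nu)$,
\[
\Big|u^{m-1}-\rho-\sum_{\omega\le\Lambda}Q_\omega\,e^{-\omega t}\Big|_j+\rho\,\Big|\frac uB-1-\sum_{\omega\le\Lambda}g_\omega\,e^{-\omega t}\Big|_j\le C\,\jx^\nu\,e^{-\Lambda t}
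\]
on $\R^d$, for large $t$. If $m$ is irrational, then $Q_\omega$ and $g_\omega$ do not depend on $t$, and the sums can be restricted to $\omega<\Lambda$.
\end{theorem}

Here $\Lambda$ is any number in $(2\,p,n^2)$. For irrational $m$, the estimate on $u/B$ is the expansion conjectured by J.~Denzler, H.~Koch and R.~McCann in the introduction of \cite{DKM}. Indeed $\jx^\nu$ is their weight, and $\sup|\cdot|_1$ controls their H\"older norm.

\medskip The convergence of $u$ to $B$ goes back to \cite{FK}, and no rate holds for general integrable data: see \cite{Va}. For data with a finite second moment, the exponent $2$ was found in \cite{DD,Ot} when $m\ge\frac{d-1}d$. See \cite{CT} for R\'enyi entropies and \cite{AT} for weaker distances. The spectrum of the linearized operator was computed in \cite{DM}, and was related to entropy methods in \cite{BBDGV,BDGV,DT,BDNS}. The improved asymptotic rates of these papers rely on the uniform convergence of $u/B$. M.~Bonforte and N.~Simonov showed in \cite{BS} that this convergence is equivalent to $T(r)=O(r^{-p})$.

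In that class, the most precise results we know of are those of \cite{DKM}. For general solutions, the expansion is proved there for $\Lambda<4\,p$, and for $\Lambda<\Lambda_1+2\,p$ after a translation in time. This corresponds to entropy exponents smaller than $8$ if $d\ge2$. A matching with the ellipsoidal solutions of \cite{DM2}, analogous to our case $N=2$, is also given in \cite{DKM}. For the porous medium equation, which has no continuous spectrum, all orders are accessible \cite{An,Se}. Rates which depend continuously on the tail were found in \cite{FVWY} in the extinction range.

From these works we take the best matching principle \cite{DT}, the spectrum \cite{DM}, and the form of the expansion together with its weights \cite{DKM}. Polynomial pressures are the analogue of the entropy based moment closures of \cite{Le}. The moving weight of Section~\ref{Sec:HP} is modelled on the ghost weight of S.~Alinhac \cite{Al}.

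Section~\ref{Sec:Front} reduces the entropy to a quadratic functional in an expanding ball. The Hardy-Poincar\'e inequalities of Section~\ref{Sec:HP} are used in Section~\ref{Sec:Pressure} to approximate the pressure by polynomials. The theorems are proved in Sections~\ref{Sec:Proof} and~\ref{Sec:Proofs}, and Section~\ref{Sec:Conclusion} indicates what is left open.

\section{The relative entropy behind a moving front}\label{Sec:Front}

Diffusion produces a mass of order $r^{-p}$ in $\{|x|>r\}$, while the initial datum contributes $T(R\,r)$. The two are comparable at some radius $r=X(t)$, which we call the front. Behind the front, $u$ is comparable to $B$ and can be linearized. The front itself carries an entropy of order $X^{2-p}$, which is $R^{-\theta}$ if $T(r)=r^{-q(\theta)}$.

From now on, $C$ and $\delta$ denote positive constants, independent of $(t,x)$, which may change from line to line. To $\theta>0$ we associate $q=q(\theta)$, $\mu:=a\,\theta$ and $c:=\mu/(n-2)$, so that
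\[
R^\theta=e^{2\mu t}=e^{(p-2)\,c\,t}\quad\text{and}\quad R^q=e^{(p-q)\,c\,t}\,.
\]
The norm and the scalar product of $L^2(d\mathfrak m)$, where $d\mathfrak m:=\rho^{-a-1}dx$, are denoted by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Note that $\jx^k\in L^2(d\mathfrak m)$ if and only if $k<n$.

\subsection*{First step: the pressure and the tails}
The function $u$ solves
\begin{equation}\label{FP}
\partial_tu=\nabla\cdot(u^{m-1}\nabla u)+2\,a\,\nabla\cdot(x\,u)\,.
\end{equation}
It is smooth and positive for $t>0$ and obeys the comparison principle. Its mass and center of mass are conserved, and it converges uniformly to $B$: see \cite{FK,HP,Va}. If $u^{m-1}=\rho+f$, then
\begin{equation}\label{Pressure}
\partial_tf+\cL f=\cN(f,f)\,,
\end{equation}
where
\[
\cL:=-\,\rho\,\Delta+2\,a\,x\cdot\nabla\,,\quad\cN(g,z):=g\,\Delta z-a\,\nabla g\cdot\nabla z\,.
\]
In particular, $(\alpha_0(t)+\alpha_2(t)\,|x|^2)^{-a}$ solves \eqref{FP} if
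\begin{equation}\label{Quadratic}
\dot\alpha_2=2\,p\,\alpha_2\,(1-\alpha_2)\,,\quad\dot\alpha_0=2\,d\,\alpha_0\,(\alpha_2-1)\,.
\end{equation}
Take $\alpha_2=(1-e^{-2p(t-1)})^{-1}$ and $\alpha_0=A\,\alpha_2^{-d/p}$ with $A$ large. Comparison in $\{|x|\ge1,\ t>1\}$ gives the classical bound $u\ge B/C$ for $t\ge2$.

We shall use two estimates of M.~Herrero and M.~Pierre \cite[Lemma~3.1 and Theorem~2.2]{HP}. For cut-off functions $\varphi\ge0$ and for $r>0$,
\begin{gather*}
\Big|\frac d{d\tau}\Big(\int v\,\varphi\,dy\Big)^{1-m}\Big|\le C\Big(\int|\Delta\varphi|^a\,\varphi^{1-a}\,dy\Big)^{1-m}\,,\\
v(\tau,y)\le C\,\tau^{-da/p}\Big(\int_{|y'-y|<r}v_0\,dy'\Big)^{2a/p}+C\,\big(\tau/r^2\big)^a\,.
\end{gather*}
In the first one, let $\varphi$ be a high power of a smooth cut-off of the exterior of a ball, which is allowed by approximation because $p>0$. In the second one, take $r=|y|/2$. For $t\ge1$ and $r>0$, we obtain
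\begin{gather}
\frac1C\,T(2\,R\,r)-r^{-p}\le\int_{|x|>r}u\,dx\le C\,\big(T(R\,r/2)+r^{-p}\big)\,,\label{Mass}\\
u(t,x)\le C\,|x|^{-2a}\,\big(1+|x|^p\,T(R\,|x|/2)\big)^{2a/p}\,.\label{Smoothing}
\end{gather}

\subsection*{Second step: choice of the front}
Given $X=X(t)>0$, we always write
\[
Z:=\jx/X\,.
\]

\begin{lemma}\label{Lem:Front}
Let $\theta>0$, $0<\eps<c/2$, and assume \eqref{Tail}. There is a smooth function $X$ with $|\dot X/X-c|\le\eps$ and $X\ge e^{ct}/C$ such that, for any fixed $\eta>0$ and for large~$t$,
\begin{equation}\label{FrontBounds}
B/C\le u\le C\,B\quad\text{on }\{Z\le4\}\,,\qquad\int_{Z\ge\eta}\rho\,(u+B)\,dx\le C\,R^{-\theta}\,.
\end{equation}
Any positive multiple of $e^{ct}$ is a possible choice. If \eqref{Lorentz} holds, one can choose $X$ such that $\int^\infty e^{2\mu t}\,X^{2-p}\,dt<\infty$.
\end{lemma}

\begin{proof}
The function $b(s):=e^{qs}\,T(e^s)$ is bounded on $\R$, and $b(s)\le e^q\,b(s')$ for $s-1\le s'\le s$. Let $\bar b$ be either a positive constant, or the function defined by the convolution $\bar b^{\,\theta/q}=b^{\theta/q}*e^{-\eps'\langle\cdot\rangle}$ with $\eps'>0$ small. In both cases $\bar b$ is smooth and bounded, $b\le C\,\bar b$, and $|(\log\bar b)'|\le\eps'q/\theta$.

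Let $\bar T(r):=r^{-q}\,\bar b(\log r)$. The function $r\mapsto r^p\,\bar T(R\,r)$ increases from $0$ to $\infty$, and we define $X$ by $X^p\,\bar T(R\,X)=1$. Differentiation gives $\dot X/X=c+O(\eps')$, and
\[
e^{2\mu t}\,X^{2-p}=\bar b\big(\log(R\,X)\big)^{\theta/q}\,.
\]
This proves $X\ge e^{ct}/C$ and, with the second choice of $\bar b$, the last assertion. The upper bound on $u$ follows from \eqref{Smoothing} and the boundedness of $u$.

For large $t$, the set $\{Z\ge\eta\}$ is contained in $\{|x|>r\}$ with $r=e^{ct}/C$. Integrating \eqref{Mass}, we get
\[
\int_{|x|>r}|x|^2\,(u+B)\,dx\le C\,r^{2-p}+C\,R^{-2}\int_{|y|>Rr/2}|y|^2\,v_0\,dy\,.
\]
If $\theta\le2$, this is $O(R^{-\theta})$. If $\theta>2$, then $q>2$, and the last term is at most $C\,R^{-q}\,r^{2-q}\le C\,R^{-\theta}$.
\end{proof}

\subsection*{Third step: reduction to a quadratic functional}
The integrand of $\cF[u|B_Q]$ is $B_Q^m\,\Phi(u/B_Q)$, where $\Phi(s)$ is comparable to $\min\{|s-1|^2,|s-1|\}$. Moreover $B_Q$ is comparable to $B$, uniformly in $Q$. Hence the integrand is
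\begin{enumerate}
\item[(E1)] at most $C\,\rho\,(u+B)$ everywhere, and at least $\rho\,u/C$ where $u\ge2\,B_Q$;
\item[(E2)] comparable to $|f-Q^\flat|^2\,\rho^{-a-1}$ on any set where $u$ is comparable to $B$.
\end{enumerate}
To remove the truncation, we use an inequality of Remez type, which follows from scaling and compactness. If $Q\in\cP_{N_\star}$ satisfies $|Q|\le M$ on at least half of the ball $\{|x|<r\}$, in measure, then
\begin{equation}\label{Remez}
|Q(x)|\le C\,M\,(1+|x|/r)^{N_\star}\quad\text{on }\R^d\,.
\end{equation}
In particular, if $Q^\flat\to0$ in $L^2$ of the unit ball, then $Q\to0$.

\begin{lemma}\label{Lem:Lower}
If $|f|\le\rho/4$ on $\R^d$, then $\inf_{Q\in\cP_N}\|f-Q\|^2\le C\,\cE_N$.
\end{lemma}

\begin{proof}
Let $Q\in\cP_N$ and $\xi:=\|f-Q^\flat\|$. By (E2), and since $\|f\|\le C$, it is enough to prove that $\|Q-Q^\flat\|\le C\,\xi$ when $\xi$ is small. The set $A:=\{|Q|>\rho/2\}$ satisfies $\|\rho\,\one_A\|\le4\,\xi$, so we may assume $\xi>0$. Define $r_1\ge1$ by $r_1^{2-p}=L\,\xi^2$, where $L$ is a large constant. For $1\le r\le r_1$,
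\[
|A\cap\{|x|<r\}|\le C\,\xi^2\,r^{p+d-2}\le C\,r^d/L\,,
\]
so that \eqref{Remez} applies with $M=r^2$. Thus $|Q|\le C\,\rho$ for $|x|\le r_1$, and $|Q|\le C\,r_1^2\,(|x|/r_1)^{N_\star}$ for $|x|\ge r_1$. It follows that $\|Q\,\one_A\|^2\le C\,\xi^2+C\,r_1^{2-p}\le C\,\xi^2$.
\end{proof}

\section{Higher order Hardy-Poincar\'e inequalities}\label{Sec:HP}

We regard $\cL$ as the self-adjoint operator on $L^2(d\mathfrak m)$ with quadratic form $D(g):=\int\rho\,|\nabla g|^2\dm$. Its spectrum is known from \cite{DM,BDGV}; also see \cite[Section~3]{DT}.

\begin{proposition}\label{Prop:Spectrum}
The essential spectrum of $\cL$ starts at $n^2$. The spectrum below $n^2$ consists of eigenvalues whose eigenfunctions are polynomials of degree less than $n$. The polynomials of degree at most $k_0<n$ have an orthonormal basis of eigenfunctions of degrees $k\le k_0$, with the eigenvalues \eqref{Eigenvalues}.
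\end{proposition}

Each $\cP_N$ is invariant under $\cL$, so the orthogonal projection $\Pi_N$ onto $\cP_N$ commutes with $\cL$. The lowest eigenvalue of degree $k$ is $\lambda(k)$ if $k$ is even and $\lambda(k)+d-1$ if $k$ is odd. Harmonic quadratic forms have the eigenvalue $4\,a$. Therefore $\Lambda_N$ is the bottom of the spectrum of $\cL$ on $\cP_N^\perp$, and
\begin{equation}\label{HPN}
D(g)\ge\Lambda_N\,\big(\|g\|^2-\|\Pi_Ng\|^2\big)\,,\qquad\|g\|^2\le C\,D(g)+C\,\langle g,1\rangle^2\,.
\end{equation}
We have $\lambda(N+1)\le\Lambda_N\le\lambda(N+2)$ for $N\ge2$. Since $\lambda(k)/k$ is decreasing, $\lambda$ is concave and $\lambda(2)>0$, we also have
\begin{gather}
\lambda(j+k)<\lambda(j)+\lambda(k)\quad\text{for }j,\,k>0\,,\label{Subadditive}\\
\lambda(k)>\frac{k-2}{\nu-2}\,\lambda(\nu)\quad\text{for }2\le k<\nu\,.\label{Concave}
\end{gather}

Near the front, the nonlinearity does not become small as $t\to\infty$. It will be absorbed by means of a weight which travels with the front. For $0<\beta\le1$, let
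\[
\Theta:=1+\frac{Z^\beta}{1+Z^\beta}\,,\quad\zeta:=\frac{Z^\beta}{(1+Z^\beta)^2}\,.
\]
Then $\partial_t\Theta=-\,\beta\,\zeta\,\dot X/X$, and both $\jx\,|\nabla\Theta|$ and $\jx\,|\nabla\zeta|$ are at most $\beta\,\zeta$. With $\delta=\min\{\beta,(n-N_\star)/2\}$, we have
\begin{equation}\label{Gain}
\big\|\min\{1,Z\}^\beta\,\jx^{N_\star}\big\|\le\big\|Z^\delta\,\jx^{N_\star}\big\|=C\,X^{-\delta}\,.
\end{equation}

\begin{corollary}\label{Cor:Weighted}
For any $\sigma>0$ there is a $\kappa=\kappa(d,m,\sigma)>0$ such that, for all $X>0$ and all $w\perp\cP_N$ with $D(w)<\infty$,
\[
D(\Theta\,w)+\sigma\int\zeta\,w^2\dm\ge\big(\Lambda_N-C\,X^{-\delta}\big)\,\|\Theta\,w\|^2+\kappa\int\zeta\,|w|_1^2\dm\,.
\]
Moreover $\|\Pi_N(\Theta^2w)\|\le C\,X^{-\delta}\,\|w\|$. Here $C$ and $\delta$ depend only on $d$, $m$, $\beta$.
\end{corollary}

\begin{proof}
If $|W-1|\le C\min\{1,Z\}^\beta$, then \eqref{Gain} shows that
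\[
\|\Pi_N(W\,w)\|=\|\Pi_N((W-1)\,w)\|\le C\min\{1,X^{-\delta}\}\,\|w\|\,.
\]
The choice $W=\Theta^2$ gives the last assertion. For $0<s\le1$, let $\vartheta_1:=\sqrt{s\,\zeta}$ and $\vartheta_2:=\sqrt{1-s\,\zeta}$, so that $\rho\,|\nabla\vartheta_i|^2\le s\,\zeta$. The IMS localization formula gives
\[
D(\Theta\,w)\ge D(\vartheta_1\Theta\,w)+D(\vartheta_2\Theta\,w)-C_0\,s\int\zeta\,w^2\dm\,,
\]
where $C_0$ depends only on $d$ and $m$. Expanding the first term, and applying \eqref{HPN} and the choice $W=\vartheta_2\,\Theta$ to the second one, we find
\begin{align*}
D(\vartheta_1\Theta\,w)&\ge\frac s2\int\zeta\,\rho\,|\nabla w|^2\dm-C_0\,s\int\zeta\,w^2\dm\,,\\
D(\vartheta_2\Theta\,w)&\ge\big(\Lambda_N-C\,X^{-\delta}\big)\,\|\Theta\,w\|^2-C_0\,s\int\zeta\,w^2\dm\,.
\end{align*}
It remains to take $6\,C_0\,s\le\sigma$.
\end{proof}

We shall also need two bounds on $\cN$. If $g$ has compact support, integrations by parts give
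\begin{equation}\label{Trilinear}
|\langle\cN(g,z),\psi\rangle|+|\langle\cN(z,g),\psi\rangle|\le C\int\frac{|g|_2}\rho\,|z|_i\,|\psi|_{2-i}\dm\,,\quad i=0,\,1\,.
\end{equation}

\section{Estimates on the pressure}\label{Sec:Pressure}

Fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<\eta\le1/4$, let $F:=\chi(Z/\eta)\,f$. Then $|F|_2\le C\,|f|_2$, with $C$ independent of $\eta$. Suppose that $X\ge e^{ct}/C$, that $\dot X/X$ is bounded, and that $|f|_2\le C\,\rho$ on $\{Z\le1\}$. Then
\begin{equation}\label{Cutoff}
\partial_tF+\cL F=\cN(F,F)+S\,,\quad|S|\le C\,|f|_2\,\one_{\eta\le Z\le2\eta}\,,\quad\|S\|^2\le C\,X^{2-p}\,,
\end{equation}
where the last constant depends on $\eta$.

\begin{lemma}\label{Lem:Apriori}
In the setting of Lemma~\ref{Lem:Front}, there is a $\beta>0$ such that, for large $t$, we have $|f|_j\le C_j\,\rho$ on $\{Z\le3\}$ for every $j$, and $|f|_2\le C\,\rho\,Z^{2\beta}$ on $\{Z\le1\}$.
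\end{lemma}

\begin{proof}
Equation \eqref{FP} is invariant under $u\mapsto r^{2a}\,u(t,r\,x)$. By \eqref{FrontBounds}, after this scaling it is uniformly parabolic on the unit ball and on each dyadic annulus in $\{Z\le4\}$. Interior H\"older and Schauder estimates give the first bound. Below, interpolation always means interpolation with this bound, on balls of radius comparable to $\jx$.

By \eqref{Pressure}, the function $h:=f/\rho$ solves $\cM h=0$, where
\begin{gather*}
\cM:=\partial_t-(1+h)\,\rho\,\Delta-\mathsf b\cdot\nabla+\frac{2\,(1+h)\,(p\,|x|^2-d)}\rho\,,\\
\mathsf b:=\big(4\,(1+h)-2\,a-4\,a\,h\big)\,x-a\,\rho\,\nabla h=O(\jx)\,.
\end{gather*}
Let $r_0^2:=1+2\,d/p$. On $\{|x|\ge r_0,\ Z\le2\}$, the coefficient of order zero has a positive lower bound. Hence $1$, $e^{-\delta t}$ and $Z^\delta$ are supersolutions for small $\delta$. For any large $t_1$, the maximum principle gives
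\[
|h|\le C\,Z^\delta+C\,e^{-\delta(t-t_1)}+\sup\big\{|h(s,x')|:\ s\ge t_1,\ |x'|\le r_0\big\}
\]
on $\{Z\le2,\ t\ge t_1\}$. The supremum tends to $0$ as $t_1\to\infty$. By interpolation, for any $\eps_1>0$ we have $|F|_2\le\eps_1\,\rho$ and $|h|\,\one_{Z\le2\eta}\le\eps_1$ if $\eta$ is small and $t$ is large.

On $\{Z\le2\,\eta\}$ we have $u-B=-\,a\,\rho^{-a-1}f\,(1+O(h))$. Conservation of mass and \eqref{FrontBounds} therefore give $|\langle F,1\rangle|\le C\,\eps_1\,\|F\|+O(R^{-\theta})$. By \eqref{Trilinear} and \eqref{Cutoff},
\[
\frac12\,\frac d{dt}\|F\|^2+D(F)\le C\,\eps_1\,\big(D(F)+\|F\|^2\big)+\|S\|\,\|F\|\,.
\]
The constants in front of $\eps_1$ do not depend on $\eta$. For small $\eps_1$, the second inequality in \eqref{HPN} shows that $\|F\|$ decays exponentially. By interpolation, $|h|\le C\,X^{-\delta}$ for $|x|\le r_0$. The maximum principle now gives $|h|\le C\,Z^\delta$ on $\{Z\le2\}$, and one more interpolation concludes the proof.
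\end{proof}

The next result is the core of the paper. For $N\ge2$, we denote by $[P]_N$ the sum of the homogeneous parts of degree at most $N$ of a polynomial $P$, and we set $[P]_1:=[P]_2$. If $Q\in\cP_N$ with $N=1$ or $2$, then $[\cN(Q,Q)]_N=\cN(Q,Q)\in\cP_N$.

\begin{proposition}\label{Prop:Main}
Let $0<\mu\le n^2$ and $c=\mu/(n-2)$. There is an $\eps\in(0,c/2)$ with the following property. Let $f$ be a smooth solution of \eqref{Pressure} for $t\ge t_0\ge0$. Assume that, for some $K\ge1$ and $0<\beta\le\min\{1,c/4\}$,
\begin{gather*}
|\dot X/X-c|\le\eps\,,\quad e^{ct}/K\le X\le K\,e^{(c+\eps)t}\,,\\
|f|_2\le K\,\rho\,Z^{2\beta}\ \text{on }\{Z\le1\}\,,\quad\|f(t_0)\,\one_{Z\le1}\|\le K\,e^{-\mu t_0}\,.
\end{gather*}
For $1\le N\le N_\star$, let $\mu_N:=\min\{\mu,\Lambda_N\}$ and
\[
Q:=\Pi_NF\,,\quad w:=F-Q\,,\quad\cR:=\partial_tF+\cL F-[\cN(Q,Q)]_N\,.
\]
Then, for a suitable $\eta$ and for all $t\ge t_0$, the following estimates hold.
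\begin{enumerate}
\item[(a)] On $\{Z\le2\}$, we have $|Q|_2\le C\,e^{-\delta t}\rho$ and
\[
\big|\cN(Q,Q)-[\cN(Q,Q)]_N\big|\le C\,e^{-(\mu_N+\delta)t}\,\jx^n\,.
\]
\item[(b)] $\displaystyle\|w\|^2\le C\,e^{-2\mu_Nt}+C\int_{t_0}^te^{-2\Lambda_N(t-s)}\,X(s)^{2-p}\,ds\le C\,(1+t)\,e^{-2\mu_Nt}$.
\item[(c)] $|\langle\cR,\psi\rangle|\le C\,e^{-(\mu_N+\delta)t}\,\big\||\psi|_2\big\|$ for any $\psi\in\cP_{N_\star}$. If $|f|_2\le K\,e^{-\beta t}\rho$, this holds for any $\psi$ with $|\psi|_2\in L^2(d\mathfrak m)$.
\end{enumerate}
The constant $\delta$ depends only on $d$, $m$, $\mu$, $\beta$. The constants $\eta$ and $C$ depend only on these and on $K$.
\end{proposition}

\begin{proof}
For $3\le k\le N_\star$, let $\omega_k:=\min\{\mu,\lambda(k)\}$. By \eqref{Concave} with $\nu=n$, we can fix $\eps$ such that $\omega_k>(c+\eps)\,(k-2)$ for all these $k$. We argue by induction on $N$.

\smallskip\noindent\emph{Proof of} (a). Let $Q^{[k]}$ be the homogeneous part of degree $k$ of $Q$, and let $A_k$ be the largest modulus of its coefficients. For $k\le2$ we have $A_k\le C\,\|F\|\le C\,e^{-\delta t}$, by \eqref{Gain}. For $3\le k\le N$, $Q^{[k]}$ is also the part of degree $k$ of $\Pi_N(1-\Pi_{k-1})F$. By (b) at order $k-1$, this gives $A_k\le C\,(1+t)\,e^{-\omega_kt}$. Hence
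\begin{equation}\label{Coefficients}
A_k\,X^{k-2}\le C\,e^{-\delta t}\quad\text{for all }k\,,
\end{equation}
and the bound on $|Q|_2$ follows.

The polynomial $\cN(Q,Q)-[\cN(Q,Q)]_N$ vanishes if $N\le2$. Otherwise it is a sum of terms $\cN(Q^{[j]},Q^{[k]})$ of degree $i=j+k-2>N$, which forces $j$, $k\ge3$. If $i\ge n$, then by \eqref{Coefficients} such a term is bounded on $\{Z\le2\}$ by
\[
C\,e^{-\delta t}\,X^2\,Z^i\le C\,e^{-\delta t}\,X^2\,Z^n\le C\,e^{-(\mu+\delta)t}\,\jx^n\,.
\]
If $i<n$, it is enough to check that $\omega_j+\omega_k>\mu_N$. This is clear if one of the two numbers is $\mu$. If not, \eqref{Subadditive} gives $\omega_j+\omega_k>\lambda(j+k)\ge\lambda(N+2)\ge\Lambda_N$.

\smallskip\noindent\emph{Proof of} (b). Let $\tilde Q:=\chi(Z)\,Q$ and $\tilde w:=\chi(Z)\,w$. Since $\chi(Z)=1$ near the support of $F$, we have $F=\tilde Q+\tilde w$, and \eqref{Cutoff} gives
\begin{equation}\label{Decomposition}
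\cR=\cN(F,w)+\cN(\tilde w,\tilde Q)+G+S\,,\quad G:=\cN(\tilde Q,\tilde Q)-[\cN(Q,Q)]_N\,.
\end{equation}
On $\{Z\le1\}$ we estimate $G$ by (a), and $\|\jx^n\,\one_{Z\le1}\|^2\le C\,(1+t)$. On $\{Z\ge1\}$, \eqref{Coefficients} gives $|G|\le C\,e^{-\delta t}X^2Z^{N_\star}$, and $\|X^2Z^{N_\star}\one_{Z\ge1}\|\le C\,X^{2-n}$. Altogether,
\[
\|G\|\le C\,e^{-(\mu_N+\delta)t}\,.
\]
We test the equation $\partial_tw+\cL w=(1-\Pi_N)\,\cR$ against $\Theta^2w$. This is legitimate because $w$ is smooth and is a polynomial of degree less than $n$ outside a ball. We have
\[
\langle\cL w,\Theta^2w\rangle=D(\Theta\,w)-\int\rho\,|\nabla\Theta|^2\,w^2\dm\,,\qquad\Theta\,\partial_t\Theta+\rho\,|\nabla\Theta|^2\le-\,\frac{c\,\beta}4\,\zeta\,.
\]
With $\mathcal D:=D(\Theta\,w)+\frac{c\,\beta}4\int\zeta\,w^2\dm$, it follows that
\[
\frac12\,\frac d{dt}\|\Theta\,w\|^2+\mathcal D\le\big\langle\cR,(1-\Pi_N)(\Theta^2w)\big\rangle\,.
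\]
Let $J:=\int\zeta\,|w|_1^2\dm$. We insert \eqref{Decomposition} and use \eqref{Trilinear} with $i=1$, together with
\[
|F|_2\le C\,\eta^\beta\,\zeta\,\rho\,,\quad|\tilde Q|_2\le C\,e^{-\delta t}\rho\,,\quad\big\||\Pi_N(\Theta^2w)|_1\big\|\le C\,e^{-\delta t}\,\|w\|\,.
\]
Since $\zeta$ is bounded from below on the support of $S$, the right hand side is at most
\[
C_1\,\eta^\beta J+C\,e^{-\delta t}\big(\mathcal D+\|w\|^2\big)+C\,\|G\|\,\|w\|+C\,\|S\|\,\big(J^{1/2}+e^{-\delta t}\|w\|\big)\,.
\]
By Corollary~\ref{Cor:Weighted}, $\mathcal D\ge(\Lambda_N-C\,e^{-\delta t})\,\|\Theta\,w\|^2+\kappa\,J$. Neither $C_1$ nor $\kappa$ depends on $\eta$ or $N$, so we fix $\eta$ once and for all with $C_1\,\eta^\beta\le\kappa/4$. Let $t_1$ be such that $C\,e^{-\delta t_1}\le1/2$. For $t\ge t_2:=\max\{t_0,t_1\}$, Young's inequality gives
\[
\frac d{dt}\|\Theta\,w\|^2+\big(2\,\Lambda_N-C\,e^{-\delta t}\big)\,\|\Theta\,w\|^2\le C\,X^{2-p}+C\,e^{-(2\mu_N+\delta)t}\,.
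\]
On $[t_0,t_2]$ we have $\|w\|\le\|F\|\le C\,e^{-\mu t}$. This is an assumption if $t_2=t_0$, and follows from $\|F\|\le C$ otherwise. Gronwall's lemma proves (b).

\smallskip\noindent\emph{Proof of} (c). Let $\varpi:=e^{-\delta t}+\one_{Z\le1}\,|f|_2/\rho$. By \eqref{Decomposition}, \eqref{Cutoff} and \eqref{Trilinear} with $i=0$,
\[
|\langle\cR,\psi\rangle|\le C\,\big(\|w\|+e^{-\mu t}\big)\,\big\|\varpi\,|\psi|_2\big\|+\|G\|\,\|\psi\|\,.
\]
In both cases $\|\varpi\,|\psi|_2\|\le C\,e^{-\delta t}\,\||\psi|_2\|$, by \eqref{Gain} in the first one. We conclude with~(b).
\end{proof}

\section{Proof of Theorem~\ref{Thm:Main}}\label{Sec:Proof}

\noindent\emph{Necessity.} Assume that $\cE_N=O(R^{-\theta})$ and let $r=e^{ct}$. Applying (E1) to an almost optimal $Q$, we get
\[
\int_{|x|>r}u\,dx\le2\int_{|x|>r}B_Q\,dx+C\,r^{-2}\,R^{-\theta}\le C\,r^{-p}\,.
\]
By \eqref{Mass}, $T(2\,R\,r)\le C\,r^{-p}=C\,(R\,r)^{-q}$ for all large $t$. This is \eqref{Tail}.

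\smallskip\noindent\emph{Sufficiency.} Assume \eqref{Tail}. By Lemmas~\ref{Lem:Front} and~\ref{Lem:Apriori}, Proposition~\ref{Prop:Main} applies with $\mu=a\,\theta\le\Lambda_N$ and some large $t_0$. By (a), $Q^\flat=Q$ on $\{Z\le\eta\}$ for large $t$, and $f-Q=w$ on this set. Thus (E1), (E2) and \eqref{FrontBounds} give
\[
\cE_N\le\cF[u|B_Q]\le C\,\|w\|^2+C\,R^{-\theta}\,.
\]
If $\mu<\Lambda_N$, then (b) gives $\|w\|^2\le C\,e^{-2\mu t}=C\,R^{-\theta}$. If $\mu=\Lambda_N$, it gives
\[
\|w\|^2\le C\,R^{-\theta}\Big(1+\int_{t_0}^te^{2\mu s}\,X^{2-p}\,ds\Big)\,.
\]
The integral is $O(\log R)$, and under \eqref{Lorentz} it is bounded, by the choice of $X$ in Lemma~\ref{Lem:Front}. This proves (ii).

It remains to remove the logarithm when $\mu=\Lambda_N<n^2$. By (b) at order $N_\star$, we have $\|(1-\Pi_{N_\star})F\|\le C\,e^{-\mu t}$. The space $\cP_{N_\star}\cap\cP_N^\perp$ has an orthonormal basis of eigenfunctions $\psi$, with eigenvalues $\lambda_\psi\ge\mu$. By (c) at order $N$,
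\[
\frac d{dt}\langle F,\psi\rangle+\lambda_\psi\,\langle F,\psi\rangle=\langle\cR,\psi\rangle=O\big(e^{-(\mu+\delta)t}\big)\,.
\]
Hence $\langle F,\psi\rangle=O(e^{-\mu t})$, and $\|w\|\le C\,e^{-\mu t}$.\qed

\begin{proof}[Proof of Corollary~\ref{Cor:Moments}]
Let $\theta=\gamma_N$. If $\theta<2$, then $q<2$, and $T(r)=O(r^{-2})$ implies \eqref{Tail} and \eqref{Lorentz}. If $\theta\ge2$, then $\theta\ge q$. A finite moment of order $q$ makes $r^q\,T(r)$ bounded and integrable with respect to $dr/r$, so \eqref{Tail} and \eqref{Lorentz} hold again. If $2\le s<s'<q$, a multiple of $\langle y\rangle^{-d-s'}$ has a finite moment of order $s$ and violates~\eqref{Tail}.
\end{proof}

We finally justify the comparison with \cite{DT}. Let $\widetilde R$ and $\widetilde\cE$ be the scale and the relative entropy of that paper. Let $V_1$ be the mass preserving dilation of $B$ with the same second moment as $u$. Let $V_2$ be the mass preserving linear image of $B$ with the same covariance matrix as $u$.

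\begin{lemma}\label{Lem:Identification}
For $N=1$, $2$ and large $t$, we have $\cE_N=\cF[u|V_N]$. Moreover $\widetilde R/R$ has a finite positive limit, and $\widetilde\cE=(R/\widetilde R)^{d(1-m)}\,\cE_1$ for large $t$.
\end{lemma}

\begin{proof}
Condition \eqref{Tail} always holds for $\theta=2$, so Lemmas~\ref{Lem:Front} and~\ref{Lem:Apriori} give $\int\rho\,|u-B|\,dx\le C\,e^{-\delta t}$. Hence $V_N^{m-1}-\rho$ tends to $0$ in $\cP_N$, and $\cE_N\le\cF[u|V_N]\to0$. If $\cF[u|B_Q]\le\cF[u|V_N]$, then $Q$ is small by (E2) and \eqref{Remez}, so $Q^\flat=Q$. In that case $\int(B_Q^{m-1}-V_N^{m-1})\,(u-V_N)\,dx=0$, and therefore
\[
\cF[u|B_Q]=\cF[u|V_N]+\cF[V_N|B_Q]\ge\cF[u|V_N]\,.
\]
The definition of $\widetilde R$ in \cite{DT} reads
\[
\frac{d\log\widetilde R}{d\log R}=\left(\frac{\int|x|^2\,B\,dx}{\int|x|^2\,u\,dx}\right)^{p/(2a)}=1+O(e^{-\delta t})\,.
\]
The formula for $\widetilde\cE$ is a change of variables.
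\end{proof}

\section{Proofs of Theorems~\ref{Thm:Sharp} and~\ref{Thm:Expansion}}\label{Sec:Proofs}

Two of the proofs use barriers. For a function $P(t,x)$, the linear parabolic operator
\[
\cM_P\,z:=\partial_tz+\cL z-\cN(f,z)-\cN(z,P)
\]
satisfies
\begin{equation}\label{Difference}
\cM_P(f-P)=\cN(P,P)-\partial_tP-\cL P\,.
\end{equation}
We apply the maximum principle to it only in regions which are bounded on bounded time intervals. We also record that
\begin{equation}\label{Powers}
\cL\,|x|^k=k\,(2\,n-k)\,|x|^k-k\,(k+d-2)\,|x|^{k-2}\,.
\end{equation}

\subsection*{Optimality of the exponents: Theorem~\ref{Thm:Sharp}\,(i)}
Take $\mu=\Lambda_N$, $c=\mu/(n-2)$ and $X=e^{ct}$. For small $\sigma>0$, let $E\neq0$ be the spectral projection of the restriction of $\cL$ to $\cP_N^\perp$ for the interval $[\mu,\mu+\sigma]$, extended by $0$ on $\cP_N$. By density, there is a $\phi\in C_c^\infty(\R^d)$ which is orthogonal to $1,x_1,\dots,x_d$ and such that $E\phi\ne0$. For large $t_0$, consider the solution of \eqref{FP} with
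\[
u(t_0)=B\,(1-a\,\eps_0\,\phi/\rho)\,,\quad\eps_0:=e^{-\mu t_0}\,.
\]
It has the required mass and center of mass, and $f(t_0)=\eps_0\,\phi+O(\eps_0^2)$ is supported in the support of $\phi$. In what follows, constants do not depend on $t_0$, and the exponents $\beta$ and $\delta$ depend only on $d$ and $m$.

Comparison with the solutions \eqref{Quadratic} whose pressures at $t_0$ are $(1\pm C\,\eps_0)\,\rho$ gives
\begin{equation}\label{Small}
|f|\le C\,\eps_0\,\big(1+e^{-2p(t-t_0)}\,\rho\big)\,.
\end{equation}
As the data are uniformly smooth, $|f|_j\le C_j\,\rho$ for all $t\ge t_0$. By interpolation, $|f|_2/\rho$ is uniformly small. The energy estimate in the proof of Lemma~\ref{Lem:Apriori}, now without cut-off, yields $\|f\|\le C\,\eps_0\,e^{-\delta(t-t_0)}\le C\,e^{-\delta t}$. We interpolate using this bound for $\jx\le e^{\delta't}$, with $\delta'$ small, and using \eqref{Small} elsewhere. This gives $|f|_2\le C\,e^{-\delta t}\rho$. Thus Proposition~\ref{Prop:Main} applies, including the second part of (c), with $K$ independent of $t_0$.

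For $\psi$ in the range of $E$, elliptic estimates on dyadic annuli give $\||\psi|_2\|\le C\,(\|\cL\psi\|+\|\psi\|)\le C\,\|\psi\|$. Therefore $\|(\partial_t+\cL)\,EF\|=\|E\,\cR\|\le C\,e^{-(\mu+\delta)t}$. We also have $\|f-F\|\le C\,e^{-(\mu+\delta)t}$. If $\sigma<\delta$, integration gives
\[
\big\|e^{(t-t_0)\cL}\,EF(t)-EF(t_0)\big\|\le C\,\eps_0\,e^{-\delta t_0}\,.
\]
Fixing $t_0$ large, we obtain $\|EF(t)\|\ge\frac12\,\eps_0\,\|E\phi\|\,e^{-(\mu+\sigma)(t-t_0)}$. By Lemma~\ref{Lem:Lower}, $\liminf e^{2(\mu+\sigma)t}\,\cE_N>0$. Since $\sigma$ is arbitrarily small and \eqref{FP} is autonomous, $v_0:=u(t_0)$ has the required property.\qed

\subsection*{The logarithm: Theorem~\ref{Thm:Sharp}\,(ii)}
It is enough to treat $N=N_\star$. Here $\mu=n^2$, and $u$ is radially nonincreasing. By \eqref{Mass}, $\int_{|x|>r}u\,dx$ is comparable to $(R\,r)^{-q}$ as soon as $r\,e^{-ct}$ is large. The same is then true of the mass in a wide enough annulus $\{r<|x|<C\,r\}$. By monotonicity, $u\ge(|x|\,e^{-ct})^{p-q}\,B/C$ if $|x|\,e^{-ct}$ is large. We can therefore choose $X=L\,e^{ct}$ such that $h=f/\rho\le-1/2$ on $\{Z=1\}$.

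For large $A$, $Z^A$ is a subsolution on $\{|x|\ge r_0,\ Z\le1\}$ for the operator $\cM$ of Lemma~\ref{Lem:Apriori}, while $e^{-\delta t}$ is a supersolution. Hence
\begin{equation}\label{AtTheFront}
-\,h\ge\tfrac12\,Z^A-C\,e^{-\delta t}\quad\text{on }\{Z\le1\}\,.
\end{equation}
Let $Q=\Pi_{N_\star}F$, $z:=Q-f$ and $\varphi_0:=e^{-\mu t}|x|^n$. By Proposition~\ref{Prop:Main}\,(c),
\begin{equation}\label{ODE}
\partial_tQ+\cL Q=[\cN(Q,Q)]_{N_\star}+O\big(e^{-(n^2+\delta)t}\big)\quad\text{in }\cP_{N_\star}\,.
\end{equation}
Together with (a) and \eqref{Difference}, this gives $|\cM_Q\,z|\le C\,e^{-\delta t}\varphi_0$ in
\[
\Omega:=\{X^{1/2}\le|x|\le\eta_1X\,,\ t\ge t_1\}\,.
\]
Let $\varphi_1:=(|x|/X)^\sigma\,\varphi_0$ and $\varphi_2:=(X^{2/3}/|x|)^\sigma\,\varphi_0$. For small $\sigma>0$, we have $(|f|_2+|Q|_2+1)/\rho\le C\,Z^{2\sigma}$ in $\Omega$. By \eqref{Powers}, up to errors $O(Z^{2\sigma})$,
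\[
\frac{\cM_Q\,\varphi_0}{\varphi_0}=0\,,\quad\frac{\cM_Q\,\varphi_1}{\varphi_1}=-\,c\,\sigma-\sigma^2\,,\quad\frac{\cM_Q\,\varphi_2}{\varphi_2}=\frac23\,c\,\sigma-\sigma^2\,.
\]
Choose $\sigma$ small, then $\eta_1$ small, then $t_1$ large. Then $\cM_Q(\varphi_0+\varphi_1)\le0$ and $\cM_Q\,\varphi_2\ge\frac13\,c\,\sigma\,\varphi_2\ge e^{-\delta t}\varphi_0$ in $\Omega$.

On $\{|x|=\eta_1X\}$, \eqref{AtTheFront} and (a) give $z\ge\kappa\,(\varphi_0+\varphi_1)$ for some $\kappa>0$. On $\{|x|=X^{1/2}\}$, (b) and the local $L^2$ to $L^\infty$ estimate for $\cM_Q$ give $|z|\le C\sqrt t\,\varphi_0\le C\,\varphi_2$. By the maximum principle, $z\ge\kappa\,(\varphi_0+\varphi_1)-C\,\varphi_2$ in $\Omega$. For large $t$, it follows that
\[
Q-f\ge\tfrac\kappa2\,\varphi_0\quad\text{on }\Omega_t:=\{X^{3/4}\le|x|\le\eta_1X\}\,.
\]
Now let $P\in\cP_{N_\star}$ be such that $\cF[u|B_P]\le t\,e^{-2\mu t}$, since otherwise there is nothing to prove. By (E2) and (b), $P^\flat-Q=O(\sqrt t\,e^{-\mu t})$ in $L^2$ of the unit ball. By \eqref{Remez}, $P^\flat=P$ in this ball, and so $|P-Q|\le C\sqrt t\,e^{-\mu t}\jx^{N_\star}$. On $\Omega_t$, this is $o(\varphi_0)$, and $\varphi_0\le C\,\rho$. Hence $P^\flat=P$ and $P-f\ge\kappa\,\varphi_0/4$ on $\Omega_t$, and
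\[
C\,\cF[u|B_P]\ge\|\varphi_0\,\one_{\Omega_t}\|^2\ge t\,e^{-2\mu t}/C\,.
\]
This completes the proof.\qed

\subsection*{The expansion: Theorem~\ref{Thm:Expansion}}
By \eqref{Smoothing}, $u$ is now comparable to $B$ on $\R^d$, so $|f|_j\le C_j\,\rho$ everywhere for large $t$. Lemma~\ref{Lem:Apriori} holds with $X=e^{ct}$ for every $c>0$. Let $\Sigma'\supset\Sigma$ be the discrete set of sums of eigenvalues \eqref{Eigenvalues} with $1\le k<n$. We first prove the theorem with $\Sigma'$ in place of $\Sigma$.

\smallskip\noindent\emph{Expansion on compact sets.} Apply Proposition~\ref{Prop:Main} with $\mu=n^2$ and $N=N_\star$. Then $Q=O(e^{-\delta t})$ solves \eqref{ODE}. By (b) and interpolation, $f-Q=O(e^{-st})$ locally uniformly, for any $s<n^2$.

Suppose that, up to $O(e^{-st})$, $Q$ is a finite sum of terms $Q_\omega\,e^{-\omega t}$ with $\omega\in\Sigma'$ and $Q_\omega$ polynomial in $t$. This is true for $s=\delta$, with an empty sum. The right hand side of \eqref{ODE} then has the same form up to $O(e^{-s't})$, for any $s'<\min\{s+\delta,n^2\}$. So does $Q$, by variation of constants in a basis of eigenfunctions; no constant term appears because $Q\to0$. After finitely many steps, we obtain
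\begin{equation}\label{Local}
f=\sum_{\omega\in\Sigma',\ \omega<n^2}Q_\omega\,e^{-\omega t}+O(e^{-st})\quad\text{locally uniformly, for all }s<n^2\,,
\end{equation}
where
\begin{equation}\label{Recursion}
(\partial_t+\cL-\omega)\,Q_\omega=\sum_{\omega'+\omega''=\omega}[\cN(Q_{\omega'},Q_{\omega''})]_{N_\star}\,.
\end{equation}
Define $\nu_\omega\in(0,n)$ by $\lambda(\nu_\omega)=\omega$. We claim that $\deg Q_\omega\le\nu_\omega$, where degrees are taken in $x$. By \eqref{Subadditive}, $\nu_{\omega'}+\nu_{\omega''}\le\nu_{\omega'+\omega''}$. By induction on $\omega$, each $\cN(Q_{\omega'},Q_{\omega''})$ in \eqref{Recursion} has degree at most $\nu_\omega-2$, so the brackets can be dropped. The component of $Q_\omega$ along a basis eigenfunction $\psi$ of larger degree is a polynomial solution of $\dot y+(\lambda_\psi-\omega)\,y=0$. It is therefore constant, and it vanishes unless $\omega=\lambda_\psi\ge\lambda(\deg\psi)$. This proves the claim.

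\smallskip\noindent\emph{Expansion of the pressure.} Fix $\nu\in(2,n)$ and $\Lambda=\lambda(\nu)$. Let
\[
Y:=\jx^{\nu-2}\,e^{-\Lambda t}\,,\quad P:=\sum_{\omega\le\Lambda}Q_\omega\,e^{-\omega t}\,.
\]
If $Q_\Lambda$ has a component along eigenfunctions of degree $\nu$, we discard it. This preserves \eqref{Recursion} for $\omega\le\Lambda$ and changes $P$ by $O(\rho\,Y)$. Now $\deg P<\nu$.

Call $t^i\,e^{-\omega t}\varphi(x)$ a \emph{term of type $(\omega,k)$} if $k\ge0$, $|\varphi|_j\le C_j\,\jx^k$ for all $j$, and $\omega>k\,\Lambda/(\nu-2)$. Types add under multiplication. In each $|\cdot|_j$, such a term is $O(e^{-\delta t}\,Y^{k/(\nu-2)})$. Consequently it is
\begin{enumerate}
\item[(T1)] $O(e^{-\delta t})$ on $\{Y\le2\}$;
\item[(T2)] $O(e^{-\delta t}\,Y)$ on $\{Y\le2\}$, if $\omega>\Lambda$ (for $k<\nu-2$, use the definition directly);
\item[(T3)] $O(Y)$ on $\{Y\ge1\}$, if $k\le\nu-2$.
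\end{enumerate}
By the claim and \eqref{Concave}, $P/\rho$ is a sum of terms of types $(\omega,(\deg Q_\omega-2)_+)$. By \eqref{Difference} and \eqref{Recursion},
\[
\frac1\rho\,\cM_P(f-P)=\frac1\rho\sum_{\omega',\,\omega''\le\Lambda<\omega'+\omega''}\cN(Q_{\omega'},Q_{\omega''})\,e^{-(\omega'+\omega'')t}\,,
\]
and (T2) applies to this sum. We also use Lemma~\ref{Lem:Apriori} with $c>\Lambda/(\nu-2)$. For some fixed $\delta>0$, we obtain on $\{Y\le2\}$
\[
|f|_2+|P|_2\le C\,e^{-2\delta t}\rho\,,\quad|\cM_P(f-P)|_j\le C_j\,e^{-2\delta t}\,\rho\,Y\,.
\]
Let $\bar z:=(2-e^{-\delta t})\,e^{-\Lambda t}\,(|x|^\nu-|x|^{\nu-1})$. As $\lambda(\nu-1)<\Lambda$, \eqref{Powers} gives $(\cL-\Lambda)\,(|x|^\nu-|x|^{\nu-1})\ge0$ for $|x|\ge r_1$, with some $r_1\ge2$. On $\{|x|\ge r_1,\ Y\le2\}$ and for large $t$, we deduce that
\[
\cM_P\,\bar z\ge\big(\tfrac\delta2\,e^{-\delta t}-C\,e^{-2\delta t}\big)\,\bar z\ge|\cM_P(f-P)|\,.
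\]
The bound $|f-P|\le C\,\rho\,Y$ holds for $|x|\le r_1$ by \eqref{Local}. It holds on $\{Y\ge1\}$, in every $|\cdot|_j$, by (T3). By the maximum principle, it holds everywhere. Interior Schauder estimates for $\cM_P$ on $\{Y\le2\}$ then give $|f-P|_j\le C_j\,\rho\,Y$ on $\R^d$.

\smallskip\noindent\emph{Expansion of the density.} We have $u/B=(1+f/\rho)^{-a}$. Define $g_\omega$ by the formal identity
\[
\Big(1+\frac1\rho\sum Q_\omega\,e^{-\omega t}\Big)^{-a}=1+\sum g_\omega\,e^{-\omega t}\,.
\]
On $\{Y\le1\}$, we can replace $f$ by $P$ with an error $O(Y)$. By (T1), a Taylor expansion of $(1+P/\rho)^{-a}$ of high enough order has a remainder $O(e^{-\Lambda t})=O(Y)$. By (T2), its terms with $\omega>\Lambda$ are $O(Y)$. The other ones make up $1+\sum_{\omega\le\Lambda}g_\omega\,e^{-\omega t}$. Their types satisfy $k\le\nu-2$, because $\omega\mapsto\nu_\omega$ is superadditive. By (T3), they are $O(Y)$ on $\{Y\ge1\}$, and so is $u/B$. All these bounds hold in every $|\cdot|_j$, which proves the estimate.

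\smallskip\noindent\emph{The exponents.} Multiply the expansion of $u/B$ by $x\,B$ and integrate, which is possible because $\nu-1<p$. Since $u$ is centered and $\Lambda<n^2$ is arbitrary, $\int x\,g_\omega\,B\,dx=0$ for all $\omega$. Suppose that $Q_\omega\neq0$ for some $\omega\in\Sigma'\setminus\Sigma$, and take the smallest such $\omega$. As $\Sigma$ is closed under addition, the right hand side of \eqref{Recursion} vanishes. So $Q_\omega$ is an eigenfunction, necessarily a linear form, and $g_\omega=-\,a\,Q_\omega/\rho$. This contradicts $\int x\,g_\omega\,B\,dx=0$. Hence only exponents in $\Sigma$ occur.

Finally, let $m$, and hence $p$, be irrational. An eigenvalue of degree $k$ belongs to $k\,p+\mathbb Z$. Each $\omega\in\Sigma$ thus belongs to $k_\omega\,p+\mathbb Z$ for a unique integer $k_\omega$, which is additive in $\omega$. We show by induction that $Q_\omega$ is independent of $t$ and has degree at most $k_\omega$. By the induction hypothesis, the right hand side of \eqref{Recursion} is independent of $t$ and has degree at most $k_\omega-2$. On such polynomials $\cL-\omega$ is invertible. So $Q_\omega$ is the sum of a stationary solution of degree at most $k_\omega-2$ and of a polynomial solution of the homogeneous equation. The latter is zero or an eigenfunction of degree $k_\omega$, which completes the induction. The terms with $\omega=\Lambda$ then contain no power of $t$, and they can be included in the error.\qed

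\section{Concluding remarks}\label{Sec:Conclusion}

Theorem~\ref{Thm:Main} can be read from the side of the initial datum. If $T(r)$ is comparable to $r^{-s}$ with $2<s<q(\gamma_N)$, the best exponent for $\cE_N$ is exactly
\[
\theta=\frac{s\,(p-2)}{p-s}\,,
\]
and matching at a higher order gains nothing. This exponent is larger than $s$, and it tends to $s$ as $m\to1$. In the same limit, $\gamma_N\to2\,(N+1)$ for each fixed $N\ge2$, in agreement with the Hermite expansion for the heat equation.

One case is not completely characterized. For $\theta=\gamma_\star>2$, condition \eqref{Tail} is necessary but, by Theorem~\ref{Thm:Sharp}, not sufficient. Adding \eqref{Lorentz} makes it sufficient, but we do not claim that \eqref{Lorentz} is necessary. This gap does not affect Corollary~\ref{Cor:Moments}. Also, our constants are not explicit, because Lemma~\ref{Lem:Apriori} starts from the qualitative convergence of $u$ to $B$.

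\end{document}
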